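\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\one{{\mathbf 1}}
\def\cS{{\mathcal S}}
\def\cG{{\mathcal G}}
\def\cB{{\mathcal B}}
\def\cF{{\mathcal F}}
\def\cZ{{\mathcal Z}}
\def\tg{{\tilde g}}
\def\bt{{\bar t}}
\def\bc{{\mathbf c}}
\def\crit{\operatorname{Crit}}
\def\dist{\operatorname{dist}}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Sharp H\"older stability of equilibrium states]{Sharp H\"older stability of equilibrium states for interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the equilibrium state of $-t\log|Df|$ changes under $C^1$ perturbations of a transitive multimodal map $f$, among maps with non-positive Schwarzian derivative. For every $t$ between the condensation point and the first zero of the pressure, we prove that the pressure and the equilibrium state are H\"older continuous in the map, with no assumption on the critical orbits. For unimodal maps, and for multimodal maps under a summability condition, we obtain an exponent which in general cannot be improved. For $t=1$, suppose that the derivatives along the critical orbits tend to infinity uniformly, however slowly. Then the invariant density is H\"older continuous in $L^1$ with every exponent below $1/\ell$, where $\ell$ is the critical order. In uniformly Collet--Eckmann families the modulus is $\eps^{1/\ell}|\log\eps|$, and this modulus is attained in the quadratic family.
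\end{abstract}

\maketitle

\section{Introduction}

An invariant measure describes a system reliably only if a small error in the map causes a small error in the measure. The qualitative form of this property is statistical stability \cite{AV}. Here we ask how large the error is. Our systems are interval maps with critical points, and our measures are the equilibrium states of the potentials $-t\log|Df|$. At $t=1$ the measure of interest is the absolutely continuous invariant probability, or acip.

Freitas and Todd \cite{FT} proved weak$^*$ continuity of these equilibrium states for $t$ near $1$, and $L^1$ continuity of the density for $t=1$. They work within families in which the derivatives along the critical orbits grow uniformly, either exponentially or like $n^\beta$ with $\beta$ more than twice the critical order. Growth conditions were later removed from the existence theory by Iommi and Todd \cite{IT} and by Przytycki and Rivera-Letelier \cite{PR}. Dobbs and Todd \cite{DT} then proved continuity results without them, under a hypothesis on critical relations. These results give no rate.

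For perturbations which change the topological class, the rates known to us concern two values of $t$. At $t=0$ the pressure is the topological entropy. Guckenheimer \cite{Gu} showed that it is H\"older continuous in unimodal families, and Dobbs and Mihalache \cite{DM} found its exponent at almost every quadratic parameter. At $t=1$, Rychlik and Sorets \cite{RySo} obtained a H\"older bound at Misiurewicz parameters. Baladi, Benedicks and Schnellmann \cite{BBS} proved the modulus $\eps^{1/2}|\log\eps|^\Gamma$, $\Gamma>4$, for integrals of $\frac12$-H\"older observables. Their theorem applies to polynomially recurrent Collet--Eckmann parameters in transversal families of non-degenerate unimodal maps. They ask for the largest set of parameters on which such a bound holds, and whether the logarithm is needed.

\subsection{Statement of results}

Let $I=[0,1]$. All intervals are non-degenerate. We denote by $\cS_r$ the set of $C^1$ maps $g:I\to I$ with at most $r$ critical points such that $|Dg|^{-1/2}$ is convex on every interval free of critical points. Unless we say otherwise, maps are compared in the $C^1$ norm. For an invariant probability $\nu$ let $h(\nu)$ be its entropy and let $\chi(\nu)=\int\log|Dg|\,d\nu$. As in \cite{DT}, we put
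\[
P_g(t)=\sup\{h(\nu)-t\chi(\nu):\nu\text{ ergodic},\ \chi(\nu)\ge0\},
\]
which discards only attracting cycles. A measure attaining the supremum is an \emph{equilibrium state}, written $\mu_{g,t}$ when it is unique. We shall estimate
\[
\Delta_t(g,\tg)=|P_g(t)-P_\tg(t)|+\sup_{X\text{ an interval}}|\mu_{g,t}(X)-\mu_{\tg,t}(X)|.
\]
The second term controls the integrals of all functions of bounded variation.

Let $\bar\chi(g)=\lim\frac1n\log\sup|Dg^n|$. We call $f$ \emph{essentially transitive} if for every interval $J$ the set $\bigcup_{j,k\ge0}f^{-j}(f^kJ)$ has countable complement. This holds if all but countably many orbits enter one transitive cycle of intervals, as they do in the setting of \cite{FT}.

\begin{maintheorem}\label{thm:1}
Let $f\in\cS_r$ be essentially transitive, and suppose that
\begin{equation}\label{eq:range}
P_f(t)>\max\{0,-t\bar\chi(f)\}.
\end{equation}
Let $0<\kappa<P_f(t)/\bar\chi(f)+\min\{t,0\}$. Then there is $C$ such that all $g,\tg\in\cS_r$ close to $f$ have unique equilibrium states, and
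\[
\Delta_t(g,\tg)\le C\|g-\tg\|_{C^1}^\kappa .
\]
\end{maintheorem}

The critical points may be flat and may map onto each other. The perturbed maps may be renormalisable or have periodic attractors. In the language of \cite{PR}, condition \eqref{eq:range} says that $t$ lies between the condensation point and the first zero of the pressure. It includes all $t\in[0,1)$ if $f$ has an acip of positive entropy. The theorem cannot be extended to $P_f(t)<0$: a quadratic Collet--Eckmann map is a limit of maps with a neutral cycle, whose pressure is never negative.

To go further we use the order of the critical points. Fix $\ell,K>1$ and positive numbers $(\gamma_n)_{n\ge0}$. Let $\cG=\cG(r,\ell,K,\gamma)$ be the set of $g\in\cS_r$ with the following properties.
\begin{itemize}
\item $g(\partial I)\subset\partial I$, and the critical points, of which there is at least one, are at distance at least $1/K$ from each other and from $\partial I$.
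\item Each critical point $c$ has an order $\ell_c\in[1+1/K,\ell]$ such that $K^{-1}\le|Dg(x)|/|x-c|^{\ell_c-1}\le K$ whenever $c$ is a critical point nearest to $x\ne c$.
\item $|Dg^n(g(c))|\ge\gamma_n$ for all $c\in\crit(g)$ and $n\ge0$.
\end{itemize}
The first condition is the usual normalisation. The second holds with $\ell=2$ throughout a $C^2$ neighbourhood of a map with non-degenerate critical points.

\begin{maintheorem}\label{thm:2}
Let $f$ and $t>0$ be as in Theorem~\ref{thm:1}. Suppose that $f\in\cG$ and $\sum_ne^{-nP_f(t)}\gamma_n^{-t/\ell}<\infty$. Let
\[
0<\kappa<\frac{P_f(t)}{\bar\chi(f)}+\frac t\ell .
\]
Then there is $C$ such that $\Delta_t(f,g)\le C\|f-g\|_{C^1}^\kappa$ for all $g\in\cS_r$ close to $f$.
\end{maintheorem}

Again nothing is asked of $g$. For S-unimodal $f$ the summability is automatic, since in the absence of periodic attractors the critical value has non-negative lower Lyapunov exponent (Nowicki and Sands \cite{NS}; see also \cite{LPS}).

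At $t=1$ some uniformity over the perturbed maps is necessary. Indeed, acips vary discontinuously even among non-renormalisable Misiurewicz quadratic maps \cite{DT}. We show that a uniform version of the large derivatives condition of \cite{BRSS} is enough.

\begin{maintheorem}\label{thm:3}
Suppose that $\gamma_n\to\infty$. Let $f\in\cG$ be a $C^2$ map whose periodic orbits are all hyperbolic repelling, and such that any two intervals have forward images with a common interior point. Then every $g\in\cG$ close to $f$ has a unique acip $v_g\,dx$. For each $\kappa<1/\ell$ there is $C$ such that, for all $g,\tg\in\cG$ close to $f$ and $\eps=\|g-\tg\|_{C^1}$,
\[
\|v_g-v_\tg\|_{L^1}\le C\eps^\kappa .
\]
If $\gamma_n$ grows exponentially, then $\|v_g-v_\tg\|_{L^1}\le C\eps^{1/\ell}|\log\eps|$.
\end{maintheorem}

The hypothesis on intervals follows from essential transitivity. It also holds for renormalisable S-unimodal Collet--Eckmann maps. Compared with \cite{BBS}, Theorem~\ref{thm:3} needs neither slow recurrence nor transversality. It allows several critical points of any order and all bounded observables, and it lowers the power of the logarithm to $1$.

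The exponents above cannot be increased, and the logarithm cannot be dropped.

\begin{proposition}\label{prop:sharp}
In each of the following cases there are $c>0$ and maps $g\to f$ satisfying the stated bound, where $\eps=\|f-g\|_{C^1}>0$.
\begin{itemize}
\item[(a)] If $f(x)=1-|2x-1|^\ell$, $\ell\ge2$ and $0\le t<1$, then $\Delta_t(f,g)\ge c\,\eps^{P_f(t)/\bar\chi(f)+t/\ell}$.
\item[(b)] There is a bimodal map $f$ to which Theorem~\ref{thm:1} applies for each $t<0$, with $\Delta_t(f,g)\ge c\,\eps^{P_f(t)/\bar\chi(f)+t}$.
\item[(c)] If $f(x)=4x(1-x)$, then $\|v_f-v_g\|_{L^1}\ge c\,\eps^{1/2}|\log\eps|$. Here the maps $g$ are quadratic and lie in one class $\cG$ with $\gamma_n=(5/4)^n$.
\end{itemize}
\end{proposition}

For a Collet--Eckmann family $\cF$, the main theorem of \cite{FT} covers an open interval $U_\cF\ni1$. Its remaining part $t>1$ also acquires a rate.

\begin{corollary}\label{cor:above}
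Let $\cF$ be one of the Collet--Eckmann families of \cite{FT}, let $f\in\cF$, and let $t\in U_\cF$, $t\ge1$. There are $C,\kappa>0$ such that
\[
\Big|\int A\,d\mu_{g,t}-\int A\,d\mu_{\tg,t}\Big|\le C\|A\|_{\rm Lip}\|g-\tg\|_{C^1}^\kappa
\]
for all Lipschitz $A$ and all $g,\tg\in\cF$ which are $C^2$ close to $f$.
\end{corollary}

We do not determine the best exponent for $t>1$, and we do not go beyond $U_\cF$. Nor do we decide whether the logarithm in Theorem~\ref{thm:3} is needed for a fixed H\"older observable.

\subsection{Structure of the paper}

In Section~\ref{sec:atoms} we let the transfer operator of the map itself, without inducing, act on spaces generated by indicators of intervals. Such Besov spaces, and the related Sobolev spaces, were used for piecewise expanding maps in \cite{AS,Th}. Our main observation is that they absorb the singularities of $|Dg|^{-t}$, uniformly in $g$, whatever the critical orbits do. In Section~\ref{sec:spectrum} we deduce Theorem~\ref{thm:1} using the perturbation theorem of Keller and Liverani \cite{KL}. For a related H\"older estimate on the entropy of maps with holes, see \cite{BR}.

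Sections~\ref{sec:returns} and~\ref{sec:mass} estimate the mass near the postcritical set. The induction there follows an idea from \cite{NvS,BRSS}. For a single map, the expansion and shrinking estimates which we need are close to results of Rivera-Letelier and Shen \cite{RS,Sh}. We give direct proofs because we need uniform constants. Besov regularity of the density, with a smaller exponent, appears in \cite{CCS}. Section~\ref{sec:rates} proves Theorems~\ref{thm:2} and~\ref{thm:3}. The logarithm arises there as it does in Keller's estimate for piecewise expanding maps \cite{K82}. Section~\ref{sec:last} contains the proofs of Proposition~\ref{prop:sharp} and Corollary~\ref{cor:above}.

The letter $C$ denotes constants which may change from line to line but are uniform over the maps under consideration. We write $\bt=\max\{t,0\}$ and $\|\cdot\|_1$ for the norm of $L^1(I,dx)$.

\section{Transfer operators on spaces of atoms}\label{sec:atoms}

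Let $g\in\cS_r$. A \emph{lap} of $g^n$ is a component of $(0,1)\setminus\crit(g^n)$. The laps form a family $\cZ_n$ of at most $(r+1)^n$ intervals. When we speak of unions of laps we ignore endpoints. A \emph{branch} of $g^{-n}$ is the inverse $\phi:T\to Z$ of $g^n|_Z$, where $Z\in\cZ_n$. For $x\in Z$ we put $R_n(x)=\dist(g^n(x),\partial T)$. We use the following form of the Koebe principle.

\begin{lemma}\label{lem:koebe}
Let $\phi$ be a branch, or the restriction of a branch, with domain an interval $T$. Then $|\phi'|^{-1/2}$ is concave. Hence $|\phi'|$ is convex, and
\begin{equation}\label{eq:K}
|\phi'(y)|\le4|\phi'(y')|\quad\text{if }|y'-y|\le\dist(y,\partial T).
\end{equation}
If $a$ is an endpoint of $T$ nearest to $y$, then
\begin{equation}\label{eq:K2}
\tfrac14|\phi'(y)|\le\frac{|\phi(y)-\phi(a)|}{|y-a|}\le4|\phi'(a)|.
\end{equation}
\end{lemma}

\begin{proof}
Let $x,y$ lie in one lap of $g$. The function $|Dg|^{-1/2}$ lies below its chord, so integration gives $|g(y)-g(x)|^2\ge|Dg(x)Dg(y)|\,|y-x|^2$. This inequality passes to compositions, so $\phi$ satisfies the opposite one. If $|\phi'|^{-1/2}$ were not concave it would lie strictly below one of its chords, and the same integration would give a contradiction. A non-negative concave function on an interval is at most twice its value at the midpoint, which gives \eqref{eq:K}. Integrating \eqref{eq:K} between $a$ and $y$ gives \eqref{eq:K2}.
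\end{proof}

The \emph{Whitney intervals} of $T$ are the intervals $Y$ with $|Y|=\dist(Y,\partial T)$ obtained by cutting $T$ dyadically towards both ends. By \eqref{eq:K}, $|\phi'|$ varies by a factor of at most $4$ on each of them.

For $0<d\le1$ let $\cB_d\subset L^1$ be the complex Banach space with norm
\[
\|u\|_d=\inf\Big\{\sum_i|a_i||J_i|^d:\ u=\sum_ia_i\one_{J_i}\text{ a.e., each $J_i$ an interval}\Big\}.
\]
Step functions are dense in it, and $\cB_1=L^1$. The map $Y\mapsto\one_Y$ from intervals to $\cB_d$ is continuous, so we may integrate it. If $u=\int\one_Y\,d\omega(Y)$ for a positive measure $\omega$, we say that $u$ has \emph{cost} at most $\int|Y|^d\,d\omega$. The cost bounds the norm.

Let $\|u\|_{BV}=\sup|u|+\operatorname{Var}u$. Writing a function of bounded variation on $J$ as the integral of its derivative, we see that every bounded linear map $S$ on $\cB_d$ satisfies
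\begin{equation}\label{eq:mult}
\|S(u\one_J)\|\le\|u\|_{BV(J)}\sup_{J'\subset J}\|S\one_{J'}\|,
\end{equation}
where $J'$ runs over subintervals. In particular, multiplication by a function of bounded variation is bounded on $\cB_d$.

For $0<\eps\le1$ let $E_\eps$ be the operator which averages over the partition of $I$ into $\lceil1/\eps\rceil$ equal intervals. Only the cells containing the ends of $J$ contribute to $(1-E_\eps)\one_J$. Thus
\begin{equation}\label{eq:E}
(1-E_\eps)\one_J=\sum_{i=1}^4a_i\one_{J_i},\qquad|J_i|\le\eps,\qquad\sum_i|a_i||J_i|^d\le4\min\{|J|,\eps\}^d.
\end{equation}
Together with \eqref{eq:mult} this gives
\begin{equation}\label{eq:interp}
\|u\|_d\le\|u-E_\eps u\|_d+\|E_\eps u\|_d\le4\eps^d\|u\|_{BV}+2\eps^{d-1}\|u\|_1.
\end{equation}

Fix $t\le1$. The transfer operator
\[
L_gu(y)=\sum_{g(x)=y}|Dg(x)|^{-t}u(x)
\]
has norm at most $\sup|Dg|^{1-t}$ on $L^1$. The next lemma shows that it is bounded on $\cB_d$ for $d>\bt$.

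\begin{lemma}\label{lem:cost}
Let $\bt<d\le1$ and let $J$ be an interval in a lap of $g^n$. Then $L_g^n\one_J$ has cost at most $C_0|J|^d\sup_J|Dg^n|^{d-t}$, where $C_0=2d/(d-\bt)$.
\end{lemma}

\begin{proof}
We have $L_g^n\one_J=|\phi'|^t\one_T$, where $T=g^n(J)$ and $|T|\le|J|\sup_J|Dg^n|$. By convexity each set $T_s=\{y\in T:|\phi'(y)|^t>s\}$ consists of at most two intervals. So the cost is at most $2\int_0^\infty|T_s|^d\,ds$. If $t\le0$ we use $|\phi'|^t\le\sup_J|Dg^n|^{-t}$. If $t>0$ then $|T_s|\le\min\{|T|,|J|s^{-1/t}\}$, because $\int_T|\phi'|=|J|$. The integral is then at most $\frac d{d-t}|J|^t|T|^{d-t}$.
\end{proof}

\begin{lemma}\label{lem:pert}
Let $g,\tg$ lie in a $C^1$ bounded subset of $\cS_r$, with $0<\eps=\|g-\tg\|_{C^1}\le1$. If $\bt<d\le1$, or if $t=d=1$, then every interval $J$ satisfies
\begin{equation}\label{eq:pert}
\|(L_g-L_\tg)\one_J\|_d\le C\eps^d\max\{\eps/|J|,\ \inf\nolimits_J|Dg|\}^{-\bt}.
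\end{equation}
Consequently, for $\bt<d\le d'\le1$,
\begin{equation}\label{eq:pert2}
\|L_g-L_\tg\|_{\cB_d\to\cB_{d'}}\le C\eps^{d'-d}.
\end{equation}
\end{lemma}

\begin{proof}
Put $b=\max\{2\eps/|J|,\inf_J|Dg|\}\ge2\eps$. Cut $J$ into a bounded number of intervals $J'$, each in a lap of both maps, on which $|Dg|$ and $|D\tg|$ are monotone and either $|Dg|<b$ or $|Dg|\ge b$.

Suppose that $t>0$ and $|Dg|<b$ on $J'$. Then $b=2\eps/|J|$ and both derivatives are at most $2b$. By Lemma~\ref{lem:cost}, or trivially if $t=d=1$, both $L_g\one_{J'}$ and $L_\tg\one_{J'}$ have norm at most $C|J|^db^{d-t}\le C\eps^db^{-t}$.

In all other cases the weights $w=|Dg|^{-t}$ and $\tilde w=|D\tg|^{-t}$ are monotone on $J'$ and at most $Cb^{-\bt}$. They also satisfy $|w-\tilde w||D\tg|\le C\eps b^{-\bt}$. Let $g_\#$ denote the transfer operator with $t=0$. Then
\[
(L_g-L_\tg)\one_{J'}=(g_\#-\tg_\#)(w\one_{J'})+\tg_\#((w-\tilde w)\one_{J'}).
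\]
For intervals $J''\subset J'$ we have $\|(g_\#-\tg_\#)\one_{J''}\|_1\le2\eps$. By \eqref{eq:mult}, the right side therefore has $L^1$ norm at most $C\eps b^{-\bt}$. The left side has $BV$ norm at most $Cb^{-\bt}$. Now \eqref{eq:interp} gives \eqref{eq:pert}.

Finally, \eqref{eq:pert} and Lemma~\ref{lem:cost} bound $\|(L_g-L_\tg)\one_J\|_{d'}$ by $C\min\{\eps^{d'-\bt}|J|^\bt,|J|^{d'}\}$, which is at most $C\eps^{d'-d}|J|^d$.
\end{proof}

\section{The leading eigenvalue and the equilibrium state}\label{sec:spectrum}

In this section $f$ and $t$ are as in Theorem~\ref{thm:1}, and $P=P_f(t)$. By \eqref{eq:range}, the supremum defining $P$ is approached by measures of positive entropy. For these Ruelle's inequality gives $0<h(\nu)\le\chi(\nu)\le\bar\chi(f)$. Hence $t<1$ and
\[
\bt<d_*:=t+P/\bar\chi(f)\le1 .
\]

\begin{proposition}\label{prop:spec}
Let $\bt<d<d_*$. For $g\in\cS_r$ near $f$, the number $\lambda_g=e^{P_g(t)}$ is the spectral radius of $L_g$ on $\cB_d$ and is a simple isolated eigenvalue. Its projection has the form $\Pi_gu=m_g(u)v_g$, where $m_g$ is a probability measure, and $v_gm_g$ is the unique equilibrium state. There is a circle $\Gamma$, independent of $g$, which separates $\lambda_g$ from the rest of the spectrum and on which the resolvents are uniformly bounded. Moreover $\sup_n\|\lambda_f^{-n}L_f^n\|_d<\infty$.
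\end{proposition}

We prove this after three lemmas. Fix $\vartheta$ with $e^{(d-t)\bar\chi(f)}<\vartheta<e^P$.

\begin{lemma}\label{lem:LY}
There are $N\ge1$ and $\delta>0$ such that, for $g$ near $f$ and every interval $J$ with $|J|\le\delta$, the function $L_g^N\one_J$ has cost at most $\frac14\vartheta^N|J|^d$.
\end{lemma}

\begin{proof}
Choose $N$ with $C_0\sup|Df^N|^{d-t}<\frac14\vartheta^N$. The same inequality holds for $g$ near $f$, which settles the case where $J$ lies in a lap of $g^N$. Otherwise $Dg^N$ vanishes somewhere on $J$. By uniform continuity of $Df^N$, for small $\delta$ and $g$ near $f$ we then have $(r+1)^NC_0\sup_J|Dg^N|^{d-t}\le\frac14\vartheta^N$. Apply Lemma~\ref{lem:cost} to each lap meeting $J$.
\end{proof}

By \eqref{eq:E} it follows that $\|L_g^N(1-E_\delta)\|_d\le\vartheta^N$. Since $E_\delta$ has finite rank, the essential spectral radius of $L_g$ is at most $\vartheta$, and
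\begin{equation}\label{eq:LY}
\|L_g^Nu\|_d\le\vartheta^N\|u\|_d+C\|u\|_1 .
\end{equation}
For a real Lipschitz function $A$ put $L_{g,A}u=L_g(e^Au)$ and
\[
\lambda_g(A)=\limsup_n\Big(\int L_{g,A}^n1\,dx\Big)^{1/n}.
\]
Until Proposition~\ref{prop:spec} is proved, $\lambda_g$ means $\lambda_g(0)$.

A step function $u$ satisfies $|L_g^nu|\le\|u\|_\infty L_g^n1$. So \eqref{eq:LY} gives $\limsup\|L_g^nu\|_d^{1/n}\le\max\{\vartheta,\lambda_g\}$. The projection of any eigenvalue of larger modulus would vanish on a dense set. Hence the spectral radius is at most $\max\{\vartheta,\lambda_g\}$. If $\lambda_g>\vartheta$, then Pringsheim's theorem applied to $\sum z^{-n-1}\int L_g^n1\,dx$ shows that $\lambda_g$ is an eigenvalue. All this also applies to $L_{g,A}$ when $\|A\|_{\rm Lip}$ is small, after a slight increase of $\vartheta$.

\begin{lemma}\label{lem:lower}
If $\nu$ is ergodic for $g$ and $h(\nu)>0$, then $\log\lambda_g(A)\ge h(\nu)-t\chi(\nu)+\int A\,d\nu$.
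\end{lemma}

\begin{proof}
We first show that typical points see the large scale; compare \cite{K89}. The measure $\nu$ has no atoms and, as for every piecewise monotone map, its entropy is that of the partition $\cZ_1$. Fix $M$ with $Mh(\nu)>\log3$. Let $Y_\rho$ be the $\rho$-neighbourhood of the endpoints of the laps of $g^M$. Suppose that $x\in Z\in\cZ_n$, $R_n(x)<\rho$ and $g^n(x)\notin Y_\rho$. Then the lap of $g^M$ containing $g^n(x)$ contains one of the two endpoints of $g^n(Z)$. Therefore
\[
Mh(\nu)\le H_\nu(g^{-n}\cZ_M\mid\cZ_n)\le\log3+M\log(r+1)\big(\nu\{R_n\ge\rho\}+\nu(Y_\rho)\big).
\]
For a small fixed $\rho$ this gives $\inf_n\nu\{R_n\ge\rho\}>0$.

Let $\eta>0$ and let $n$ be large. By the theorems of Birkhoff and Shannon--McMillan--Breiman, at least $e^{n(h(\nu)-\eta)}$ laps of $g^n$ contain a point $x$ with $R_n(x)\ge\rho$,
\[
\max_{j\le n}\big|\log|Dg^j(x)|-j\chi(\nu)\big|\le\eta n\quad\text{and}\quad\sum_{j<n}A(g^jx)\ge n\int A\,d\nu-\eta n .
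\]
Since $\chi(\nu)>0$, we have $|Dg^{n-j}(g^jx)|\ge e^{-2\eta n}$ for $j\le n$. Pull back the ball of radius $\rho e^{-3\eta n}$ about $g^n(x)$ along the orbit. By \eqref{eq:K} the distortion is bounded, and all the pull-backs have length at most $Ce^{-\eta n}$. So each of these laps contributes at least $\exp n(-t\chi(\nu)+\int A\,d\nu-C\eta)$ to $\int L_{g,A}^n1\,dx$.
\end{proof}

In particular $\lambda_f\ge e^P>\vartheta$.

\begin{lemma}\label{lem:simple}
The eigenvalue $\lambda_f$ of $L_f$ is algebraically simple, and the operators $\lambda_f^{-n}L_f^n$ are uniformly bounded.
\end{lemma}

\begin{proof}
We drop the index $f$. A positive measure with $m(J)\le C|J|^d$ for all intervals has no atoms and defines a functional on $\cB_d$. Indeed, by \eqref{eq:E} the functionals $u\mapsto\int E_\eps u\,dm$ are uniformly bounded, and they converge on step functions. Conversely, every positive functional arises in this way. Call such a measure \emph{conformal} if $m\ne0$ and $m\circ L=\lambda m$. In that case $\int Lu\,dm=\lambda\int u\,dm$ for indicators of intervals, and so for all Borel $u\ge0$. Images and preimages of null sets are therefore null. By essential transitivity, $m$ charges every interval.

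Let $\Pi=\lim_{z\downarrow\lambda}(z-\lambda)^p(z-L)^{-1}$, where $p$ is the order of the pole. This operator is positive and non-zero, and $\Pi L=\lambda\Pi$. For each interval $Y$, the functional $u\mapsto\int_Y\Pi u\,dx$ is thus conformal or zero. In particular a conformal measure exists.

Let $m$ be any conformal measure. Then $m(J)$ is bounded below for $|J|>\delta$. By Lemmas~\ref{lem:cost} and~\ref{lem:LY}, for every interval $J$ we can write $\lambda^{-N}L^N\one_J=\int\one_Y\,d\omega$ with $\omega\ge0$ and
\[
\int|Y|^d\,d\omega\le\tfrac14|J|^d+Cm(J),\qquad\int m(Y)\,d\omega=m(J).
\]
Induction on $k$ gives
\[
\|\lambda^{-kN}L^{kN}\one_J\|_d\le4^{-k}|J|^d+C(1+\dots+4^{1-k})m(J).
\]
So the powers of $L/\lambda$ are bounded, $p=1$, and $\Pi$ is the spectral projection. Applying another conformal measure $m'$ and letting $k\to\infty$, we obtain $m'\le Cm$.

Now let $a$ be maximal with $m-am'\ge0$. If $m-am'$ were non-zero it would be conformal. It would then dominate a positive multiple of $m'$, contradicting the choice of $a$. So all conformal measures are proportional. Hence $\Pi$ vanishes on the kernel of $m$ and has rank one.
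\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spec}]
The operators $L_g$ are uniformly bounded on $L^1$ and on $\cB_d$. They satisfy \eqref{eq:LY} uniformly and have essential spectral radius at most $\vartheta$. By \eqref{eq:pert2} they tend to $L_f$ as maps $\cB_d\to L^1$ when $g\to f$. Under these hypotheses \cite[Theorem~1 and Corollary~1]{KL} states the following. On any closed set contained in $\{|z|>\vartheta\}$ and disjoint from the spectrum of $L_f$, the resolvents of $L_g$ exist and are uniformly bounded for $g$ near $f$. Moreover, the projection associated with a small circle about an eigenvalue of $L_f$ in $\{|z|>\vartheta\}$ has the same rank for $g$ as for $f$.

Take a small circle $\Gamma$ about $\lambda_f$. It follows that the spectral radius of $L_g$ tends to $\lambda_f$. By the discussion after \eqref{eq:LY}, it equals $\lambda_g$ and is the simple eigenvalue inside $\Gamma$. Its projection $\Pi_g=\lim_{z\downarrow\lambda_g}(z-\lambda_g)(z-L_g)^{-1}$ is positive. So $\Pi_gu=m_g(u)v_g$, where $v_g=\Pi_g1$ and $m_g$ is a probability without atoms. Summing an atomic decomposition in $L^1(m_g)$ defines a continuous positive map $\cB_d\to L^1(m_g)$. The sum does not depend on the decomposition, since its integral over an interval $X$ is $m_g(\one_Xu)$. Thus $\mu=v_gm_g$ is a probability without atoms. It is invariant because $L_gv_g=\lambda_gv_g$ and $m_g\circ L_g=\lambda_gm_g$.

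The Jacobian of $\mu$ is $\lambda_g|Dg|^t\,v_g\circ g/v_g\ge1$. By Rokhlin's inequality, the integral of its logarithm is at most $h(\mu)<\infty$. Since $\log|Dg|$ is bounded above, the coboundary $\log v_g\circ g-\log v_g$ is bounded on one side by an integrable function. It is therefore integrable with integral zero. If $t\ne0$ we conclude that $\chi(\mu)$ is finite and $h(\mu)-t\chi(\mu)\ge\log\lambda_g$. If $t=0$ we get $h(\mu)\ge\log\lambda_g$. Ergodic measures with negative exponent sit on attracting cycles, and $\mu$ has no atoms. So some ergodic component $\nu$ of $\mu$ satisfies
\begin{equation}\label{eq:nu}
\chi(\nu)\ge0,\qquad h(\nu)-t\chi(\nu)\ge\log\lambda_g .
\end{equation}

Conversely, let $\nu$ be any ergodic measure satisfying \eqref{eq:nu}. The function $\bar\chi$ is upper semicontinuous, and $\lambda_g\to\lambda_f\ge e^P$. So \eqref{eq:range} forces $h(\nu)>0$ when $g$ is near $f$. Lemma~\ref{lem:lower} gives equality in the second part of \eqref{eq:nu}, and hence $P_g(t)=\log\lambda_g$. It also gives
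\[
\log\lambda_g(sA)\ge\log\lambda_g+s\int A\,d\nu
\]
for Lipschitz $A$ and real $s$. For small $s$, the number $\lambda_g(sA)$ is an eigenvalue of $L_{g,sA}$, and it tends to $\lambda_g$ as $s\to0$. It is therefore the analytic continuation of the simple eigenvalue $\lambda_g$, whose logarithmic derivative at $0$ is $\int A\,d\mu$. Thus $\int A\,d\nu=\int A\,d\mu$ for all $A$, and $\nu=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Choose $\bt<d<d'<d_*$ with $d'-d=\kappa$, and one circle $\Gamma$ for both spaces. Put $\eps=\|g-\tg\|_{C^1}$. By \eqref{eq:pert2}, the operator
\[
\Pi_g-\Pi_\tg=\frac1{2\pi i}\oint_\Gamma(z-L_g)^{-1}(L_g-L_\tg)(z-L_\tg)^{-1}\,dz
\]
has norm at most $C\eps^\kappa$ from $\cB_d$ to $\cB_{d'}$. In particular $\int v_g\,dx$ stays away from zero. The theorem now follows from
\[
\lambda_g=\frac{\int L_g\Pi_g1\,dx}{\int\Pi_g1\,dx},\qquad\mu_{g,t}(X)=\frac{\int\Pi_g(\one_X\Pi_g1)\,dx}{\int\Pi_g1\,dx},
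\]
since multiplication by $\one_X$ has norm at most $1$ on both spaces.
\end{proof}

\section{Returns to the critical set}\label{sec:returns}

Let $g\in\cG$. We write $x_j=g^j(x)$, and for a critical point $c$ we put $B_c(\delta)=\{x\in I:|x-c|^{\ell_c}\le\delta\}$. Let $V(\delta)=\bigcup_cB_c(\delta)$, and let $\sigma_n$ be the largest length of a lap of $g^n$. For critical points $c,c'$ and $k\ge1$, the chain rule gives
\begin{equation}\label{eq:D}
|Dg^{k-1}(c'_1)|^{-1}\le C|c'_k-c|^{\ell_c-1}/\gamma_k .
\end{equation}
Since $|Dg|\le K$, it follows that $|c'_k-c|\ge u_k$ for some $u_k>0$ depending only on $k$ and $\cG$. So close returns are uniformly late.

Let $x\in Z\in\cZ_n$ and $y=x_n$. Choose an endpoint $p$ of $Z$ with $|y-p_n|=R_n(x)$. If $p\in\partial I$ we say that $x$ has \emph{boundary type} at time $n$. Otherwise $p_{n-k}=c'$ for a critical point $c'$ and some $1\le k\le n$. Then $g^{n-k}$ maps the interval between $p$ and $x$ onto an interval $W$ with endpoint $c'$. We say that $x$ has \emph{type} $(\bc,k)$, where $\bc$ records $c'$ and the side of $c'$ on which $W$ lies.

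The interval $W$ lies in a lap of $g^k$ and is mapped onto the interval between $c'_k$ and $y$. So it depends only on $(\bc,k,y)$. We put $w=w_{\bc,k}(y)=|g(W)|$, and set $w_{\bc,k}(y)=0$ if the type never occurs above $y$. With $s=|y-c'_k|$ we have
\begin{equation}\label{eq:w}
W\subset B_{c'}(Cw),\qquad w\le K\sigma_k,\qquad w\le4s\,|Dg^{k-1}(c'_1)|^{-1}.
\end{equation}
The last inequality is \eqref{eq:K2} for a branch of $g^{-(k-1)}$ restricted to $g^n(Z)$.

\emph{In the rest of this section we assume that $\gamma_n\to\infty$.}

\begin{lemma}\label{lem:return}
For every $\Lambda>1$ there is $\delta_*>0$ with the following property. Let $\delta\le\delta_*$ and $x\in V(\delta)$, and let $x_n\in B_c(\delta)$ be the first return of $x$ to $V(\delta)$. Put $\eta=\delta^{1/\ell_c}$. Then $R_{n-1}(x_1)\ge2\eta$ and $|Dg^{n-1}(x_1)|\ge\Lambda\eta/\delta$.
\end{lemma}

\begin{proof}
Let $H$ be a large multiple of $\Lambda$, and suppose that $R_{n-1}(x_1)<2H\eta$. For small $\delta_*$ the point $x_1$ cannot have boundary type at time $n-1$, because $g(\partial I)\subset\partial I$. So it has a type $(\bc,k)$ with $k<n$ and $|c'_k-c|\le3H\eta$. By \eqref{eq:D} and \eqref{eq:w}, $x_{n-k}\in V(CH^\ell\delta/\gamma_k)$. If $\delta_*$ is small then $k$ is large, so $x_{n-k}\in V(\delta)$. This contradicts the definition of $n$.

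Hence the branch $\phi$ of $g^{-(n-1)}$ taking $x_n$ to $x_1$ has bounded distortion on the ball $Y$ of radius $H\eta$ about $x_n$. Let $x\in B_{c'}(\delta)$, so that $|x_1-c'_1|\le C\delta$. If $c'_1\notin\phi(Y)$, then $|Dg^{n-1}(x_1)|\ge H\eta/(C\delta)$, which suffices by the choice of $H$. If $c'_1\in\phi(Y)$, then $|c'_n-c|\le2H\eta$, and \eqref{eq:D} gives $|Dg^{n-1}(x_1)|\ge\gamma_n\eta/(CH^\ell\delta)$. This also suffices, since $n$ is then large.
\end{proof}

Let $\Theta_\delta$ equal $\log|Dg|$ outside $V(\delta)$ and $(1-1/\ell_c)\log\delta$ on $B_c(\delta)$. For an orbit segment $x_0,\dots,x_n$ put $S_\delta=\sum_{j=1}^n\Theta_\delta(x_j)$. Lemma~\ref{lem:return} says that $S_\delta\ge\log\Lambda$ on a first return to $V(\delta)$. For small $\delta$ we also have
\begin{equation}\label{eq:Theta}
\Theta_{\delta/2}\ge\Theta_\delta-\log(2K)\one_{V(\delta)} .
\end{equation}
Given $\zeta>0$, we take $\Lambda\ge e$ so large that $\log(2K)\le(1-2^{-\zeta})\log\Lambda$, and we take the corresponding $\delta_*$.

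\begin{lemma}\label{lem:scales}
Let $\delta_0\le\delta_*$ and $\delta_i=2^{-i}\delta_0$. If $x_0\in V(\delta_i)$ and $x_n\in V(\delta_0)$, then $S_{\delta_{i+1}}\ge2^{-\zeta}S_{\delta_i}\ge0$. Consequently $S_{\delta_j}\ge2^{-j\zeta}S_{\delta_0}$ for $j\le i+1$.
\end{lemma}

\begin{proof}
We use induction on $i$. Suppose that $m$ of the points $x_1,\dots,x_n$ lie in $V(\delta_i)$. Cutting there gives $m$ first returns and a last piece. The last piece is empty if $i=0$, and otherwise has $S_{\delta_i}\ge0$ by the case $i-1$. Thus $S_{\delta_i}\ge m\log\Lambda$. By \eqref{eq:Theta}, $S_{\delta_{i+1}}\ge S_{\delta_i}-m\log(2K)\ge2^{-\zeta}S_{\delta_i}$.
\end{proof}

\begin{lemma}\label{lem:count}
For every $\zeta>0$ there are $C,\delta_*>0$ with the following property. Let $\delta_0\le\delta_*$, and let $W$ be an interval with a critical endpoint and $w=|g(W)|\le\delta_0/C$. Then there are at most $C(\delta_0/w)^{2\zeta}$ times $k\ge1$ such that $W$ lies in a lap of $g^k$ and $g^k(W)\subset V(\delta_0)$.
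\end{lemma}

\begin{proof}
Choose $i\ge0$ with $W\subset V(\delta_i)$ and $w\le\delta_i\le C_1w$, where $C_1$ depends only on $\cG$. We may assume that $\Lambda>12C_1$. Let $n$ be the $m$th of the times in question, with $g^n(W)\subset B_c(\delta_0)$. By the mean value theorem there is $x\in W$ such that $x_1$ lies in the middle third of $g(W)$ and $|Dg^{n-1}(x_1)|\le6\delta_0^{1/\ell_c}/w$.

Suppose that $x$ first returns to $V(\delta_i)$ at a time $j<n$. By Lemma~\ref{lem:return} and \eqref{eq:K}, some point within $4\delta_i/\Lambda<w/3$ of $x_1$ is mapped by $g^{j-1}$ to a critical point. This is impossible, as $W$ lies in a lap of $g^n$. Hence
\[
S_{\delta_i}=\log|Dg^{n-1}(x_1)|+\Theta_{\delta_i}(x_n)\le\log(C\delta_0/w).
\]
By Lemma~\ref{lem:scales}, $m\le S_{\delta_0}\le2^{i\zeta}S_{\delta_i}\le C(\delta_0/w)^{2\zeta}$.
\end{proof}

\begin{lemma}\label{lem:expand}
Let $f$ be as in Theorem~\ref{thm:3} and let $\zeta>0$. There is $C$ such that, for $g\in\cG$ near $f$ and $\delta\le\frac12$,
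\[
\log|Dg^n(x)|\ge n\delta^\zeta/C-C\log^2\delta\quad\text{whenever }x_0,\dots,x_{n-1}\notin V(\delta).
\]
\end{lemma}

\begin{proof}
Take $\delta_0=\delta_*$. By Ma\~n\'e's theorem \cite[Theorem III.5.1]{MS}, $f$ expands exponentially along orbit segments which avoid a given neighbourhood of its critical set. This property is $C^1$ open. So there is $b>0$ such that, for $g$ near $f$, the sum of $\log|Dg|$ over $m$ consecutive points outside $V(\delta_0)$ is at least $bm-C$. This deals with the parts of the orbit before the first and after the last visit to $V(\delta_0)$. It also shows that a first return to $V(\delta_0)$ of length $m$ has $S_{\delta_0}\ge\max\{1,bm-C\}\ge m/C'$.

The remaining part starts in $V(\delta_i)\setminus V(\delta_{i+1})$ for some $i$ with $\delta_i>\delta$. Cut it at its first entry to $V(\delta_{i+1})$, if there is one, and repeat. This produces at most $C|\log\delta|$ pieces. Consider a piece of length $m$ with index $i$. On it $\Theta_{\delta_{i+1}}=\log|Dg|$, except perhaps at the last point. By Lemma~\ref{lem:scales}, the sum of $\log|Dg|$ over the piece is at least
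\[
S_{\delta_{i+1}}-C|\log\delta|\ge m\delta^\zeta/C-C|\log\delta| .
\]
Adding up proves the lemma.
\end{proof}

\section{Mass near the postcritical set}\label{sec:mass}

We treat two situations together. In the first, $g=f$ and $t<1$ are as in Theorem~\ref{thm:2}, and $\lambda=e^{P_f(t)}$. In the second, $t=\lambda=1$ and $g\in\cG$ is close to a map $f$ as in Theorem~\ref{thm:3}. In both, $\lambda\ge1$ and $\int L_g^n1\,dx\le C\lambda^n$. Put $\beta_n=\max_{\partial I}|Dg^n|^{-1}$. In the first situation $\beta_n$ is bounded, since essential transitivity excludes an attracting cycle in $\partial I$. In the second it decays exponentially. We call $\alpha$ \emph{admissible} in either of the following cases:
\begin{itemize}
\item[(S)] $\alpha=1/\ell$ and $\sum_k\lambda^{-k}\gamma_k^{-t\alpha}<\infty$;
\item[(L)] $t=1$ and $0<\alpha<1/\ell$.
\end{itemize}
The aim of this section is the following estimate.

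\begin{proposition}\label{prop:reg}
Let $\alpha$ be admissible, and let $t<d\le1$ or $t=d=1$. Let $\tg\in\cS_r$ and $\eps=\|g-\tg\|_{C^1}\le1$. Then for all intervals $X$ and all $i,j\ge0$,
\begin{equation}\label{eq:reg}
\big\|(L_g-L_\tg)\,\lambda^{-i-j}L_g^j(\one_XL_g^i1)\big\|_d\le C\eps^{d-t+t\alpha}.
\end{equation}
If $t=1$, then also $\|(1-E_\eps)L_g^n1\|_1\le C\eps^\alpha$ for all $n$ and all $0<\eps\le1$.
\end{proposition}

For an interval $J$, which is always $I$ when $t<1$, define
\[
M_m(J)=\sup_{c\in\crit(g),\ \delta>0}\ \lambda^{-m}\delta^{-t\alpha}\sum_{Z\in\cZ_m}|Z\cap J\cap g^{-m}B_c(\delta)|^t .
\]
It suffices to take $\delta\le1$. Suppose that $J$ is a union of laps of $g^n$. Fix $y$ and a type $(\bc,k)$, and let $w$ and $s$ be as in \eqref{eq:w}. Then
\begin{equation}\label{eq:type}
\lambda^{-n}\sum_{\substack{x\in J\cap g^{-n}(y)\\ \text{of type }(\bc,k)}}|Dg^n(x)|^{-t}\le C\lambda^{-k}M_{n-k}(J)\,w^{t\alpha}s^{-t}.
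\end{equation}
Indeed, \eqref{eq:K2} gives $|Dg^n(x)|^{-1}\le4|x-p|/s$. The intervals between $p$ and $x$ lie in $J$, they belong to different laps of $g^{n-k}$, and $g^{n-k}$ maps each of them onto $W\subset B_{c'}(Cw)$. Note that \emph{only values $\delta\le C\sigma_k$ in the definition of $M_{n-k}(J)$ are used in \eqref{eq:type}}. There are also at most two preimages of $y$ of boundary type. By \eqref{eq:K} they satisfy $|Dg^n(x)|^{-1}\le4\beta_n$.

\begin{lemma}\label{lem:rec}
Let $\alpha$ be admissible and let $J$ be a union of laps of $g^n$. Then
\begin{equation}\label{eq:rec}
M_n(J)\le C(|J|+\beta_n^t)+\sup_{(a_k)}\sum_{k=1}^na_kM_{n-k}(J).
\end{equation}
The supremum is over sequences $a_k\ge0$ with $\sum a_k\le\frac12$ which, in case {\rm(S)}, also satisfy $a_k\le C\lambda^{-k}\gamma_k^{-t\alpha}$. In particular $\sup_nM_n(I)\le C$.
\end{lemma}

\begin{proof}
Fix $c$ and $\delta\le1$, and put $\eta=\delta^{1/\ell_c}\le\delta^\alpha$. Let $\phi:T\to Z$ be a branch of $g^{-n}$. Cut those Whitney intervals of $T$ which are longer than $\eta$ into pieces of length between $\eta/2$ and $\eta$. Bounded distortion on the pieces and subadditivity of $x\mapsto x^t$ give
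\[
|\phi(T\cap B_c(\delta))|^t\le C\int_{y\in T,\ |y-c|\le2\eta}|\phi'(y)|^t\min\{\eta,\dist(y,\partial T)\}^{t-1}\,dy .
\]
Summing over the laps in $J$, we see that it is enough to bound
\[
\lambda^{-n}\delta^{-t\alpha}\int_{|y-c|\le2\eta}\ \sum_{x\in J\cap g^{-n}(y)}|Dg^n(x)|^{-t}\min\{\eta,R_n(x)\}^{t-1}\,dy .
\]

Let $\rho>0$ be small. By \eqref{eq:K}, the sum of $|Dg^n(x)|^{-t}$ over the points with $R_n(x)\ge\rho$ is at most $C\rho^{-1}\int L_g^n\one_J\le C\rho^{-1}\lambda^n|J|$. These points contribute at most $C_\rho|J|$. Points of boundary type contribute at most $C\beta_n^t$. By \eqref{eq:type}, the other points contribute at most $\sum a_kM_{n-k}(J)$, where
\[
a_k=C\lambda^{-k}\delta^{-t\alpha}\sum_\bc\int_{|y-c|\le2\eta,\ s<\rho}w^{t\alpha}s^{-t}\min\{\eta,s\}^{t-1}\,dy
\]
and $C$ does not depend on $\rho$. Put $u=\max\{\eta,|c'_k-c|\}$. In the integral $s\le3u$, and $s\ge u/2$ if $u>4\eta$. By \eqref{eq:D} and \eqref{eq:w},
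\begin{equation}\label{eq:wu}
w\le Csu^{\ell_c-1}/\gamma_k .
\end{equation}

\emph{Case} (S). The integral of $s^{t\alpha-t}\min\{\eta,s\}^{t-1}$ over $|y-c|\le2\eta$ is at most $C\eta^tu^{t\alpha-t}$. So \eqref{eq:wu} gives
\[
a_k\le C\lambda^{-k}\gamma_k^{-t\alpha}\sum_\bc(\eta/u)^{t(1-\alpha\ell_c)}\le C\lambda^{-k}\gamma_k^{-t\alpha}.
\]
Now fix $k$ and let $\rho<u_k/2$. Then the integral vanishes unless $\eta\ge u_k/4$, and so $a_k\le C_k\rho^{t\alpha}$. By dominated convergence, $\sum a_k\le\frac12$ for small $\rho$, uniformly in $g$, $c$ and $\delta$.

\emph{Case} (L). If $\eta>\rho$, then $\delta^{-\alpha}|J\cap g^{-n}B_c(\delta)|\le C_\rho|J|$ trivially. So let $\eta\le\rho$. Only terms with $u\le4\rho$ occur, and for these $\gamma_k\to\infty$ uniformly as $\rho\to0$. For each $\bc$, group the pairs $(k,y)$ with $w>0$ according to the integers $j\ge0$ and $i$ such that
\[
2^j\eta\le u<2^{j+1}\eta,\qquad2^{-i-1}\delta'<w\le2^{-i}\delta',\qquad\text{where }\delta'=(2^{j+1}\eta)^{\ell_c}.
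\]
By \eqref{eq:wu} we have $i\ge i_0$, where $i_0\to\infty$ as $\rho\to0$. Also $s\ge2^{-i}u/C$.

In a given group $g^k(W)\subset B_c(\delta')$. Moreover $W$ contains the interval on the side $\bc$ of $c'$ whose image has length $2^{-i-1}\delta'$. Apply Lemma~\ref{lem:count} to that interval with $\zeta=\alpha/4$. It shows that at most $C2^{i\alpha/2}$ values of $k$ occur in the group. For each of them, our bounds on $s$ show that the integral of $1/s$ over the relevant $y$ is at most $Ci2^{-j}$. Hence
\[
\sum_ka_k\le C\sum_{j\ge0}2^{-j(1-\alpha\ell)}\sum_{i\ge i_0}i\,2^{-i\alpha/2},
\]
which is at most $\frac12$ for small $\rho$.

The last assertion follows from \eqref{eq:rec} by induction, since $M_0(I)\le C$.
\end{proof}

\begin{lemma}\label{lem:laps}
In the setting of Theorem~\ref{thm:3}, for every $q>0$ we have $\sigma_n\le Cn^{-q}$ for $g\in\cG$ near $f$. If $\gamma_n$ grows exponentially, then $\sigma_n\le Ce^{-an}$ for some uniform $a>0$.
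\end{lemma}

\begin{proof}
Fix $\alpha<1/\ell$. By Lemma~\ref{lem:rec}, $|g^{-j}V(\delta)|\le C\delta^\alpha$ for all $j$. Let $Z\in\cZ_n$ and $\delta=(|Z|/2Cn)^{1/\alpha}$. At least half of $Z$, in measure, avoids $V(\delta)$ before time $n$. One such point has $|Dg^n|\le2/|Z|$. By Lemma~\ref{lem:expand}, $n\delta^\zeta\le C\log^2\delta$. So $n\le C(n/|Z|)^{2\zeta/\alpha}$, which is the first claim if $\zeta$ is small.

For the second claim we use case (S). Let $M_n^*=\max_{Z\in\cZ_n}M_n(Z)$, and note that $M_{n-k}(Z)\le M^*_{n-k}$ for $Z\in\cZ_n$. By \eqref{eq:rec},
\[
M_n^*\le C(\sigma_n+\beta_n)+\sup_{(a_k)}\sum_ka_kM^*_{n-k}.
\]
A lap of $g^{n+N}$ has length $\int_{Z'}L_g^n\one_Z$ for some $Z\in\cZ_n$ and $Z'\in\cZ_N$. Sum \eqref{eq:type} over all types, use $w\le4s/\gamma_{k-1}$, and integrate over $Z'$. This gives
\[
\sigma_{n+N}\le C\sigma_N^\alpha\Big(\beta_n+\sum_{k=1}^n\gamma_{k-1}^{-\alpha}M^*_{n-k}\Big),
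\]
with $C$ independent of $N$. Fix $N$ large, so that $\sigma_N$ is small, and substitute this in the previous inequality. We obtain $M_n^*\le Ce^{-bn}+\sup\sum_ka'_kM^*_{n-k}$, where $\sum a'_k\le\frac34$ and $a'_k\le Ce^{-bk}$ for some $b>0$. For small $a>0$ we have $\sum a'_ke^{ak}\le\frac78$. Induction gives $M_n^*\le Ce^{-an}$, and the bound for $\sigma_n$ follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reg}]
Let $\phi$ run over the branches of $g^{-n}$ and $Y$ over the Whitney intervals of their domains. We claim that for all $\rho\le1$,
\begin{equation}\label{eq:whit}
\lambda^{-n}\sum_\phi\sum_{|Y|\le\rho}|\phi(Y)|^t\le C\rho^{t\alpha}.
\end{equation}
The left side is at most a constant times
\[
\lambda^{-n}\int\sum_{x\in g^{-n}(y),\ R_n(x)\le2\rho}|Dg^n(x)|^{-t}R_n(x)^{t-1}\,dy .
\]
By \eqref{eq:type} and Lemma~\ref{lem:rec}, this is at most
\[
C\rho^t+C\sum_{\bc,k}\lambda^{-k}\int_{s\le2\rho}w^{t\alpha}\,\frac{dy}s .
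\]
In case (S) the claim follows from $w\le4s/\gamma_{k-1}$. In case (L) we use the same bound with some $\alpha'\in(\alpha,1/\ell)$ in place of $\alpha$. Then $w^{\alpha'}\le Cs^\alpha\sigma_k^{\alpha'-\alpha}$, and the sum over $k$ converges by Lemma~\ref{lem:laps}. This proves \eqref{eq:whit}.

Now take $n=i+j+1$ and put $Y'=g^{n-1}(\phi(Y))$. The function $L_g^j(\one_XL_g^i1)=L_g^{n-1}(\one_X\circ g^i)$ is the sum in $L^1$ of the functions
\[
u_{\phi,Y}=L_g^{n-1}\big(\one_{\phi(Y)\cap g^{-i}X}\big).
\]
The set $\phi(Y)\cap g^{-i}X$ is connected. Both $g^n$ on $\phi(Y)$ and $g$ on $Y'$ have distortion at most $4$. So $u_{\phi,Y}$ is supported on $Y'$ and, by convexity, has $BV$ norm at most $C(|\phi(Y)|/|Y'|)^t$. Also $|Dg|\ge|Y|/(4|Y'|)$ on $Y'$. By \eqref{eq:mult} and \eqref{eq:pert},
\[
\|(L_g-L_\tg)u_{\phi,Y}\|_d\le C|\phi(Y)|^t\,\eps^d\max\{\eps,|Y|\}^{-t}.
\]
Sum first over $|Y|\le\eps$ and then over dyadic ranges of $|Y|>\eps$. Since $\alpha<1$, \eqref{eq:whit} gives \eqref{eq:reg}.

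For $t=1$, \eqref{eq:mult} and \eqref{eq:E} give $\|(1-E_\eps)(|\phi'|\one_Y)\|_1\le C|\phi(Y)|\,\eps/\max\{\eps,|Y|\}$. The same summation proves the last assertion.
\end{proof}

\section{The sharp rates}\label{sec:rates}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Choose $d\in(t,d_*)$ with $\kappa':=d-t+t/\ell>\kappa$, and work in $\cB_d$. Put $\eps=\|f-g\|_{C^1}$, $\lambda=\lambda_f$ and $Q=\frac12(1+L_f/\lambda)$. By Proposition~\ref{prop:spec}, $Q^n\to\Pi_f$ exponentially fast in norm. Each $Q^n$ is a convex combination of powers of $L_f/\lambda$, and $v_f=\lim Q^n1$. So Proposition~\ref{prop:reg} gives
\begin{equation}\label{eq:Q}
\|(L_g-L_f)Q^n(\one_Xv_f)\|_d\le C\eps^{\kappa'}
\end{equation}
for all $n\ge0$ and all intervals $X$.

The functionals $m_g$ are uniformly bounded, and $m_g(v_f)\to1$ as $g\to f$ by the proof of Theorem~\ref{thm:1}. Since $(\lambda_g-\lambda)m_g(v_f)=m_g((L_g-L_f)v_f)$, we get $|\lambda_g-\lambda|\le C\eps^{\kappa'}$. For every $u\in\cB_d$,
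\[
2\lambda\,m_g(Qu-u)=m_g((L_f-L_g)u)+(\lambda_g-\lambda)m_g(u).
\]
Apply this to $u=Q^n(\one_Xv_f)$ and sum over $n\le C|\log\eps|$. By \eqref{eq:Q},
\[
m_g(\one_Xv_f)=\mu_{f,t}(X)\,m_g(v_f)+O(\eps^{\kappa'}|\log\eps|).
\]
On the other hand,
\[
m_g(v_f)v_g-v_f=(\Pi_g-\Pi_f)v_f=\frac1{2\pi i}\oint_\Gamma(z-L_g)^{-1}(L_g-L_f)v_f\,\frac{dz}{z-\lambda}
\]
has norm at most $C\eps^{\kappa'}$. Hence $m_g(\one_Xv_f)=\mu_{g,t}(X)\,m_g(v_f)+O(\eps^{\kappa'})$. Comparing the two expressions finishes the proof.
\end{proof}

We now take $t=1$ and let $f$ be as in Theorem~\ref{thm:3}. In place of an isolated eigenvalue we use the fact that a definite part of every small interval soon reaches the large scale.

\begin{lemma}\label{lem:large}
Let $\zeta>0$. There are $C,\rho>0$ such that, for $g\in\cG$ near $f$ and small $\eps$, some $n\le C\eps^{-\zeta}$ has the following property. For every interval $J_0$ with $\eps/2\le|J_0|\le\eps$, we have $L_g^n\one_{J_0}\ge\eps/32$ on some interval of length $2\rho$. If $\gamma_n$ grows exponentially, we may take $n\le C|\log\eps|$.
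\end{lemma}

\begin{proof}
We use case (L) with $\alpha=1/(2\ell)$. Choose $q$ such that $\sigma_q^{\alpha/2}\le\eps/8$, and $\beta_n\le\eps$ for $n\ge q$. By Lemma~\ref{lem:laps} we can take $q\le C\eps^{-\zeta/2}$, and $q\le C|\log\eps|$ in the exponential case. Let $J$ be the union of the laps of $g^q$ contained in $J_0$. Then $|J|\ge\eps/4$.

Lemma~\ref{lem:rec}, with the exponent $3\alpha/2$, gives $\delta^{-\alpha}|g^{-m}B_c(\delta)|\le C\eps$ for all $m$ and all $\delta\le C\sigma_q$. By the remark following \eqref{eq:type}, for $k>q$ we may therefore replace $M_{n-k}(J)$ by $C\eps$ in \eqref{eq:type} and \eqref{eq:rec}. Thus
\[
M_n(J)\le C\eps+\tfrac12\max_{1\le k\le q}M_{n-k}(J)\qquad(n\ge q).
\]
Since always $M_n(J)\le M_n(I)\le C$, we obtain $M_n(J)\le C\eps$ for all $n\ge n_1$, where $n_1\le Cq|\log\eps|$.

In the exponential case we can use \eqref{eq:rec} in case (S), where $\sum a_ke^{ak}\le1$ for a small $a>0$. Induction gives $M_n(J)\le C\eps+Ce^{-a(n-q)}$ with the exponent $1/\ell$, and hence also with the exponent $\alpha$. So here $n_1\le C|\log\eps|$.

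Let $n=n_1+q$. By \eqref{eq:type}, \eqref{eq:w} and Lemma~\ref{lem:laps},
\[
|\{x\in J:R_n(x)<\rho\}|\le C\eps\rho+C\eps\sum_k\sigma_k^{\alpha/2}\int_0^\rho s^{\alpha/2-1}\,ds\le C\eps\rho^{\alpha/2}.
\]
Fix $\rho$ so that this is at most $\eps/8$. Then $L_g^n\one_{J\cap\{R_n\ge\rho\}}$ has integral at least $\eps/8$, so it is at least $\eps/8$ at some point $y$. By \eqref{eq:K}, $L_g^n\one_J\ge\eps/32$ on $(y-\rho,y+\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Take finitely many intervals $Y_i$ such that every interval of length $2\rho$ contains one of them. Repeated use of the hypothesis on $f$ gives an interval $U$ and times $j_i$ such that $\overline U$ lies in the interior of every $f^{j_i}(Y_i)$. For $g$ near $f$ we still have $U\subset g^{j_i}(Y_i)$, so $L_g^{j_i}\one_{Y_i}\ge K^{-j_i}\one_U$.

Fix $N>\max j_i$, let $n$ be given by Lemma~\ref{lem:large}, and put $S=\frac1N\sum_{j<N}L_g^{n+j}$. There is a uniform $b>0$ such that $S\one_{J_0}\ge b|J_0|\one_U$ for every cell $J_0$ of $E_\eps$. So the operator $u\mapsto SE_\eps u-b\one_U\int u$ is positive, and it multiplies integrals by $1-b|U|$. If $\int u=0$, it follows that $\|SE_\eps u\|_1\le(1-b|U|)\|u\|_1$. Write $u=(u-Su)+S(u-E_\eps u)+SE_\eps u$. As $L_g$ is a contraction of $L^1$, we obtain
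\begin{equation}\label{eq:poincare}
\|u\|_1\le Cn\|u-L_gu\|_1+C\|u-E_\eps u\|_1\qquad\text{whenever }\int u\,dx=0 .
\end{equation}

By the last assertion of Proposition~\ref{prop:reg}, the Ces\`aro averages of $L_g^m1$ form a precompact subset of $L^1$. A limit point is an invariant density $v_g$. It is the only one, as we see by applying \eqref{eq:poincare} to a difference of invariant densities and letting $\eps\to0$.

Finally let $\eps=\|g-\tg\|_{C^1}$ and $u=v_\tg-v_g$. Then $u-L_gu=(L_\tg-L_g)v_\tg$. Passing to the limit in Proposition~\ref{prop:reg}, both norms on the right of \eqref{eq:poincare} are at most $C\eps^\alpha$ for every admissible $\alpha$. Thus $\|u\|_1\le Cn\eps^\alpha$. In general this is at most $C\eps^{\alpha-\zeta}$, with $\alpha<1/\ell$ and $\zeta>0$ arbitrary. In the exponential case $\alpha=1/\ell$ is admissible and $n\le C|\log\eps|$.
\end{proof}

\section{Optimality, and continuation beyond $t=1$}\label{sec:last}

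\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
In each example $\eps$ is a parameter with $\|f-g\|_{C^1}\le C\eps$, which is enough.

In (a) and (b) the map $f$ has negative Schwarzian derivative, every lap is mapped onto the whole interval, and the critical orbits land on repelling fixed points. So $f$ is transitive and has an acip of positive entropy. All branches are defined on the whole open interval. By \eqref{eq:K}, $v_f=\lim Q^n1$ is therefore bounded below on compact subsets of the interior. If $p$ is a fixed point with $\log|Df(p)|=\bar\chi(f)$, then a one-sided neighbourhood $J$ of $p$ of length $\eps$ reaches the large scale, with bounded distortion, in $|\log\eps|/\bar\chi(f)+O(1)$ steps. Conformality and full support then give
\begin{equation}\label{eq:fixed}
m_f(J)\ge c\,\eps^{t+P_f(t)/\bar\chi(f)} .
\end{equation}

(a) Here $|Df|$ is maximal at the fixed point $0$. By \eqref{eq:fixed} and conformality, the same lower bound holds for $X=(1-\eps,1]$. On $f^{-1}X$ we have $|Df|\le C\eps^{1-1/\ell}$. Hence
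\[
\mu_{f,t}(X)=\mu_{f,t}(f^{-1}X)\ge c\,m_f(f^{-1}X)\ge c'\eps^{P_f(t)/\bar\chi(f)+t/\ell}.
\]
For $g=(1-\eps)f$ we have $\mu_{g,t}(X)=0$.

(b) We work on $[-1,1]$. Let $f(x)=4y^3-3y$, where $y=\tanh(ax)/\tanh a$ and $\tanh^2a=4/5$. Then $|Df|$ is proportional to $|4y^2-1|(1-\frac45y^2)$, which is maximal at the fixed point $0$. This point lies in a hyperbolic horseshoe, on which the equilibrium state has positive entropy. So \eqref{eq:range} holds for all $t<0$. Let $\Phi$ be the increasing M\"obius automorphism of $[-1,1]$ with $\Phi(\eps)=0$, and let $g=\Phi\circ f\circ\Phi^{-1}$. Then $\mu_{g,t}=\Phi_*\mu_{f,t}$. The two measures differ on $[-1,0]$ by $\mu_{f,t}[0,\eps]$, and \eqref{eq:fixed} applies.

(c) Let $g=(1-\eps)f$, and let $p$ be its interior fixed point. There is a sequence $\eps\to0$ for which the orbit of $g^2(\frac12)=g(\eps)$ increases until it hits $1-p$, which is close to $\frac14$. The postcritical set then avoids $(\frac13,\frac23)$, and we may take $\gamma_n=(5/4)^n$. By Lemma~\ref{lem:koebe}, $v_g$ is convex on $(\frac13,\frac23)$, and so is uniformly Lipschitz near $\frac12$. We have $v_f=1/(\pi\sqrt{x(1-x)})$, and $\|v_g-v_f\|_1\le C\eps^{2/5}$ by Theorem~\ref{thm:3}. Hence $|v_g-v_f|\le C\eps^{1/5}$ near $\frac12$.

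Write $\mu_g=v_g\,dx$, and let $\phi$ be the branch of $g^{-1}$ fixing $0$. For $x\le\eps^{2/3}$, invariance gives
\[
\mu_g[1-x,1]=\Big(\frac2\pi+O(\eps^{1/5})\Big)\sqrt{(x-\eps)_+},\qquad\mu_g[0,x]=\sum_{j\ge1}\mu_g[1-\phi^j(x),1].
\]
Only $j\le C|\log\eps|$ contribute, and for these $\phi^j(x)=4^{-j}x(1+O(\eps^{2/3}))$. Also $\mu_f[0,x]=\frac2\pi\sum_{j\ge1}\sqrt{4^{-j}x}+O(\eps)$. Put $q(s)=\sqrt s-\sqrt{(s-1)_+}$. Uniformly for $s\le\eps^{-1/3}$ we obtain
\[
(\mu_f-\mu_g)[0,\eps s]=\frac2\pi\sqrt\eps\sum_{j\ge1}q(4^{-j}s)+O(\eps^{8/15}).
\]
At $s=4^ks'$ the sum tends, as $k\to\infty$, to $F(s')=\sum_{j\in\mathbb Z}q(4^js')$. The function $F$ has right derivative $-\infty$ at $1$, coming from the term $j=0$. So $F(s')\ne F(1)$ for some $s'\in(1,4)$. Thus, for a fixed $k_0$ and small $\eps$, each interval $[4^k\eps,4^ks'\eps]$ with $k\ge k_0$ and $4^{k+1}\le\eps^{-1/3}$ contributes at least $c\sqrt\eps$ to $\|v_f-v_g\|_1$. These intervals are disjoint, and there are at least $c|\log\eps|$ of them.
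\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:above}]
We quote the following from \cite[Proposition 2.1, Section 3 and Lemma 4.1]{FT}. Fix $t_0\in U_\cF$. Every $g\in\cF$ which is $C^2$ close to $f$ has a full-branch induced map $G=g^\tau:\bigcup X_i\to X$, with distortion bounds and exponential shrinking of cylinders which are uniform in $g$. For $t'\in U_\cF$ the potential $-t'\log|DG|-P_g(t')\tau$ has zero pressure, and its Gibbs state projects to $\mu_{g,t'}$. For $t'=t_0$ this Gibbs state gives $\{\tau>n\}$ measure at most $Ce^{-an}$, with $C,a>0$ uniform in $g$.

Let $t_0>0$. By the Gibbs property, $\sum_{\tau|_{X_i}=n}|X_i|^{t_0}\le Ce^{n(P_g(t_0)-a)}$. The sum has at most $(r+1)^n$ terms. By H\"older's inequality, the same bound holds with $a/2$ when the exponent $t_0$ on the left is changed slightly. Let $\|A\|_{\rm Lip}\le1$, and consider the transfer operator of $G$ with potential
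\[
-z\log|DG|-p\tau+s\sum_{j<\tau}A\circ g^j,
\]
acting on H\"older functions on the symbol space. It is analytic and uniformly bounded for $(z,p,s)$ in a polydisc of uniform size about $(t_0,P_g(t_0),0)$. At the centre it has a uniform spectral gap, because $G$ has full branches and uniform distortion. There the derivative in $p$ of the logarithm of its leading eigenvalue is minus the mean of $\tau$, so it is at most $-1$. By the implicit function theorem, this eigenvalue equals $1$ on the graph of a bounded analytic function $p(z,s)$, defined on a bidisc of uniform size. For real $t'$ near $t_0$ we have $p(t',0)=P_g(t')$ and $\partial_sp(t',0)=\int A\,d\mu_{g,t'}$.

Choose $0<t_1<t_2<1$ in $U_\cF$, and cover $[t_1,t]$ by finitely many of the discs just found. We see that the functions
\[
F(t')=\int A\,d\mu_{g,t'}-\int A\,d\mu_{\tg,t'}
\]
extend analytically, with a uniform bound, to a fixed complex neighbourhood of $[t_1,t]$. Theorem~\ref{thm:1} applies at every point of $[t_1,t_2]$. For large $j$, consider the set of $t'\in[t_1,t_2]$ such that $|F(t')|\le j\|g-\tg\|_{C^1}^{1/j}$ for all such $A$ and all $g,\tg\in\cF$ within $1/j$ of $f$ in $C^2$. These sets are closed and cover $[t_1,t_2]$. By Baire's theorem one of them contains an interval. The two-constants theorem transfers the bound from that interval to $t$, with a smaller positive exponent.
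\end{proof}

\end{document}
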